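\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf e}
\newcommand{\cH}{\mathcal H^{n-1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm d}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\iso}{\frac{n-1}{n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Minimizing movements of droplets]{Short proofs of existence and consistency for minimizing movements of droplets}
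\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{capillary functional, anisotropic curvature flow, minimizing movements, calibration}

\begin{abstract}
We give a short proof of Kholmatov's existence theorem for minimizing movements of droplets driven by anisotropic curvature and a forcing. It rests on one estimate, which bounds the volume of a tubular neighborhood of the free boundary by perimeter and dissipation. We also prove consistency with the smooth flow, now in every dimension, by means of an explicit barrier. The original statements need three amendments, and we justify each by a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns droplets $E(t)$ in the half-space $\Omega:=\R^{n-1}\times(0,+\infty)$, $n\ge2$, whose free boundaries $\Gamma(t):=\Omega\cap\p E(t)$ move according to
\begin{equation}\label{flow}
\begin{cases}
v=-\kappa^\Phi-f & \text{on }\Gamma(t),\\
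\nabla\Phi(\nu)\cdot\be_n=-\beta & \text{on }\p\Gamma(t)\subset\p\Omega .
\end{cases}
\end{equation}
Here $\nu$, $v$ and $\kappa^\Phi$ are the outer normal, the normal velocity and the anisotropic mean curvature, and $f=f(t,x)$ is a forcing. The anisotropy $\Phi$ is a norm, with $c_\Phi|x|\le\Phi(x)\le C_\Phi|x|$. The adhesion coefficient $\beta\in L^\infty(\p\Omega)$ satisfies
\begin{equation}\label{beta}
\|\beta\|_\infty\le(1-2\eta)\Phi(\be_n)\quad\text{for some }\eta\in(0,1/2).
\end{equation}
The energy behind \eqref{flow} is the capillary functional
$$
\sC_\beta(E):=P_\Phi(E,\Omega)+\int_{\p\Omega}\beta\chi_E\,d\cH,\qquad
P_\Phi(E,U):=\int_{U\cap\p^*E}\Phi(\nu_E)\,d\cH .
$$
With $P_\Phi(E):=P_\Phi(E,\R^n)$ and $\lambda:=\eta c_\Phi n\omega_n^{1/n}$ one has (Lemma \ref{lem:app})
\begin{equation}\label{coer}
\lambda|E|^{\iso}\le\eta P_\Phi(E)\le\sC_{\pm\beta}(E)\le P_\Phi(E),\qquad E\in BV(\Omega;\{0,1\}).
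\end{equation}

Let $\cS$ consist of those $E\in BV(\Omega;\{0,1\})$ which coincide with their set of points of density one, and let $\d_E:=\dist(\cdot,\Omega\cap\p E)$. For $\tau>0$ and $k\ge1$ put
$$
\sF_{\beta,f}(E;F,\tau,k):=\sC_\beta(E)+\frac1\tau\int_{E\Delta F}\d_F\,dx+\int_Eh_k\,dx,\qquad
h_k:=\frac1\tau\int_{k\tau}^{(k+1)\tau}f(s,\cdot)\,ds .
$$

\begin{definition}[\textbf{Generalized minimizing movements} \cite{DG}]
A \emph{flat flow} from $E_0\in\cS$ is a sequence such that $E(\tau,0)=E_0$ and $E(\tau,k)$ minimizes $\sF_{\beta,f}(\cdot;E(\tau,k-1),\tau,k)$ in $\cS$. A family $\{E(t)\}_{t\ge0}\subset\cS$ is a \emph{GMM} from $E_0$ if, for some $\tau_i\to0^+$ and some flat flows,
\begin{equation}\label{conv}
E(\tau_i,\lfloor t/\tau_i\rfloor)\to E(t)\quad\text{for every }t\ge0
\end{equation}
in $L^1(\R^n)$. It is a \emph{local GMM} if \eqref{conv} holds in $L^1_{\rm loc}(\R^n)$.
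\end{definition}

The scheme goes back to Almgren, Taylor and Wang \cite{ATW} and to Luckhaus and Sturzenhecker \cite{LS}. It was adapted to droplets in \cite{BK}; for time-dependent forcing without a substrate see \cite{CDM,CN2}. The present setting is that of Kholmatov \cite{K}, whose hypotheses we keep:
\begin{itemize}
\item[(H1)] $f\in L^1_{\rm loc}([0,\infty)\times\R^n)$ and $f^-\in L^1_{\rm loc}([0,\infty);L^1(\R^n))$;
\item[(H2)] for each $T>0$ there is $\gamma_T>0$ such that $\int_A|f(t,x)|\,dx\le\frac\lambda4|A|^{\iso}$ if $t\le T$ and $|A|<\omega_n\gamma_T^n$;
\item[(H3)] $\limsup_{\tau\to0^+}\frac1\tau\int_0^\tau\|f(s,\cdot)\|_1\,ds<+\infty$;
\item[(H4)] for each $T>0$ there is $c_T>0$ such that one of the following holds for all $s,t\in[0,T]$:
$$
\text{(H4$'$)}\quad\|f(t,\cdot)\|_\infty\le c_T,\qquad\qquad
\text{(H4$''$)}\quad\|f(t,\cdot)-f(s,\cdot)\|_1\le c_T|t-s|.
$$
\end{itemize}
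Our main purpose is a short proof of the following theorem.

\begin{theorem}[\textbf{Existence of GMM}]\label{teo:exist}
Assume {\rm(H1)--(H4)} and let $E_0\in\cS$.
\begin{itemize}
\item[\rm(a)] Flat flows from $E_0$ exist, and every sequence of them with $\tau_i\to0^+$ has a subsequence converging to a local GMM.

\item[\rm(b)] For each $T>0$ there is $C_0=C_0(\Phi,\beta,f,E_0,T)$ such that every local GMM, and so every GMM, satisfies
\begin{equation}\label{holder}
|E(t)\Delta E(s)|\le C_0|t-s|^{1/2},\qquad s,t\in(0,T].
\end{equation}
If $|\p E_0|=0$, this holds for $s,t\in[0,T]$.

\item[\rm(c)] The limit in {\rm(a)} is a GMM provided that no volume escapes to infinity in the first step:
\begin{equation}\label{first}
\lim_{R\to\infty}\limsup_{i\to\infty}|E(\tau_i,1)\setminus B_R|=0.
\end{equation}
This is automatic if $E_0$ is bounded, or if {\rm(H4$''$)} holds for some $T$, or if there is $q\in L^1(\R^n)$ with $f^-(t,\cdot)\le q$ for all small $t$.

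\item[\rm(d)] Let $E_0$ be bounded, and let $f^-(t,x)\le a_T+b_T|x|$ for $t\le T$ and $|x|\ge R_T$. Then there is $\bar R$ such that every local GMM satisfies $E(t)\subset B_{\bar R}$ for $t\in[0,T]$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.3]{K}, except at two points where that statement is false as printed.
\begin{itemize}
\item There \eqref{holder} is stated for $|t-s|<1$ with $C_0$ independent of $T$. Example \ref{ex:T} rules this out. The constant obtained in the proof in \cite{K} also depends on $T$.
\item There a GMM is asserted to exist without \eqref{first}. The only case at issue is that of unbounded $E_0$ under (H4$'$) alone, and Example \ref{ex:escape} shows that then there may be no GMM. Existence with local convergence is unconditional, by (a).
\end{itemize}

The usual route to \eqref{holder}, followed in \cite{BK,CDM,K,LS} and still in \cite[Section 2.1]{DS}, has four stages: an $L^\infty$-bound on the displacement in one step, two-sided volume density estimates, perimeter density estimates via the relative isoperimetric inequality, and a covering argument. We replace them by Lemma \ref{lem:tube}. The point is that large displacements need not be excluded. At a boundary point far from the previous boundary, one phase still has positive density, and it is precisely the phase that is charged by the dissipation. This gives a pointwise inequality, which we simply integrate. For (d) we cut with slightly tilted half-spaces, so Winterbottom shapes and their isoperimetric inequality are not needed. Part (c) has no counterpart in the proof in \cite{K}.

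Several ingredients are not new. The differential inequality in Lemma \ref{lem:tube} is De Giorgi's. The splitting in \eqref{step} and truncation by convex sets come from \cite{ATW,LS}, and the two energy bounds follow \cite{K}. A related use of the dissipation, to bound Lagrange multipliers, occurs in \cite{J}.

The calibration used for (d) also gives the consistency theorem of \cite{K}.

\begin{theorem}[\textbf{Consistency}]\label{teo:cons}
Let $n\ge2$. Let $\Phi\in C^3(\R^n\setminus\{0\})$ be elliptic, that is, $\Phi-\gamma|\cdot|$ is convex for some $\gamma>0$. Let $\beta$ be Lipschitz, and let $f$ be bounded, continuous, and Lipschitz in $x$ uniformly in $t$. If $\{E(t)\}_{t\in[0,T^\dag)}$ is a bounded smooth solution of \eqref{flow}, then every local GMM from $E(0)$ coincides with it on $[0,T^\dag)$.
\end{theorem}

In \cite[Theorem 1.5]{K}, which extends \cite{K3}, the dimension is restricted to $n\le3$, or $n\le4$ for Euclidean $\Phi$. That statement allows $f$ to be only H\"older continuous in $x$, but it then fails (Example \ref{ex:holder}); Sections 3.2 and 4 of \cite{K} assume that $f$ is $C^1$. The proof there uses boundary regularity of minimizers, solvability and stability of perturbed flows, and an iteration in time. We use none of these. We follow the method of strict sub- and superflows of Chambolle and Novaga \cite{CN1,CN2} (see also \cite{BDL,BS}), and add an explicit barrier adapted to the contact line. For the isotropic unforced flow in a bounded container, convergence of Chambolle's scheme to the viscosity solution is proved in \cite{EG,EJ}.

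Section \ref{sec:exist} contains the proof of Theorem \ref{teo:exist}, Section \ref{sec:cons} that of Theorem \ref{teo:cons}, and Section \ref{sec:ex} the counterexamples. Three elementary properties of $\sC_\beta$ are proved in the appendix.

\section{Existence of GMM}\label{sec:exist}

\subsection*{Notation}
We use only basic facts on sets of finite perimeter \cite{M}: compactness, the Gauss--Green formula, the Euclidean isoperimetric inequality, the bound $|E\Delta(E+z)|\le|z|P(E)$, and the formulas for reduced boundaries of unions and intersections. The last give the submodularity $\sC_\beta(E\cup F)+\sC_\beta(E\cap F)\le\sC_\beta(E)+\sC_\beta(F)$ and, for balls $B=B_\rho(x)$ and a.e.\ $\rho$,
\begin{equation}\label{cut}
P_\Phi(F\cap B,\Omega)+P_\Phi(F\setminus B,\Omega)\le P_\Phi(F,\Omega)+2C_\Phi\cH(F\cap\p B).
\end{equation}
The signed distance $\sd_E$ equals $-\d_E$ in $E$ and $\d_E$ in $\Omega\setminus E$. It is $1$-Lipschitz, as $\Omega$ is convex. We set $\d_\emptyset:=+\infty$, so a flat flow which becomes empty stays empty, and our estimates are trivial from then on. For a flat flow we write
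$$
E_k=E_k^+:=E(\tau,k),\quad E_k^-:=\Omega\setminus E_k,\quad
g_k:=h_k+\frac{\sd_{E_{k-1}}}\tau,\quad
D_k:=\frac1\tau\int_{E_k\Delta E_{k-1}}\d_{E_{k-1}}\,dx .
$$

\subsection{Existence of minimizers}
By (H3) and (H4), $h_k$ is bounded or integrable, so the functional is finite at $E_{k-1}$. By (H1), $h_k^-\in L^1$. Hence, by \eqref{coer}, a minimizing sequence has bounded perimeter and volume, and a subsequence converges in $L^1_{\rm loc}$ to a set in $\cS$. This set is a minimizer by Lemma \ref{lem:app}(b), Fatou's lemma, and dominated convergence for $h_k^-$.

Since $|E_{k-1}|<\infty$, the function $\d_{E_{k-1}}$ is bounded on $E_{k-1}$. So the functional differs by a finite constant from $\sC_\beta(E)+\int_Eg_k$. Comparing $E_k$ with $E_k\setminus A$ or $E_k\cup A$, and using that $\Phi$ is even, we get
\begin{equation}\label{min}
P_\Phi(E_k^\pm,\Omega)-P_\Phi(E_k^\pm\setminus A,\Omega)\pm\int_{\p\Omega}\beta\chi_A\,d\cH\pm\int_Ag_k\,dx\le0
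\end{equation}
for all $A\subset E_k^\pm$ of finite perimeter (and bounded, for the lower sign).

In the rest of this section $T>0$ is fixed, $N:=\lfloor T/\tau\rfloor$, $c:=c_{T+1}$, and $\tau$ is small in terms of $T$ and the data.

\subsection{Tubular neighborhoods of minimizers}
Define $\theta,c_0>0$ by $\theta:=(\lambda/(4nC_\Phi))^n$ and $3\omega_n^{1/n}c_0^2=\lambda/4$.

\begin{lemma}\label{lem:tube}
For $1\le k\le N$ and $0<r\le c_0\sqrt\tau$,
$$
|\Omega\cap\{\d_{E_k}<r\}|\le\frac{2^n\omega_n}\theta\Big(2rP(E_k)+\frac\tau rD_k\Big).
$$
\end{lemma}

\begin{proof}
Let $x\in\Omega\cap\p E_k$. We first show that, for either sign,
\begin{equation}\label{dens}
\pm\sd_{E_{k-1}}(x)\ge-2r\quad\Longrightarrow\quad|E_k^\pm\cap B_r(x)|\ge\theta r^n .
\end{equation}
For $0<\rho<r$ let $A:=E_k^\pm\cap B_\rho(x)$ and $m(\rho):=|A|$, which is positive because $E_k\in\cS$. On $A$ we have $\mp g_k\le|h_k|+3r/\tau$. By \eqref{coer}, \eqref{cut}, \eqref{min} and (H2), for a.e.\ $\rho$,
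$$
\lambda m^{\iso}\le\sC_{\pm\beta}(A)\le2C_\Phi m'+\int_A|h_k|\,dx+\frac{3r}\tau m\le2C_\Phi m'+\frac\lambda2m^{\iso}.
$$
Thus $(m^{1/n})'\ge\theta^{1/n}$, and \eqref{dens} follows.

Next we claim that every $y\in\Omega$ with $\d_{E_k}(y)<r$ satisfies
\begin{equation}\label{point}
\theta r^n\le\int_{B_{2r}(y)}\Big(|\chi_{E_k}(z)-\chi_{E_k}(y)|+\frac{\d_{E_{k-1}}(z)}r\,\chi_{E_k\Delta E_{k-1}}(z)\Big)dz .
\end{equation}
Choose $x\in\Omega\cap\p E_k$ with $B_r(x)\subset B_{2r}(y)$. If $\d_{E_{k-1}}(x)\le2r$, then \eqref{dens} applies to both phases, and the first term of the integrand is $1$ on the phase not containing $y$. Otherwise $\pm\sd_{E_{k-1}}(x)>2r$ for one of the signs. Then \eqref{dens} applies to $E_k^\pm\cap B_r(x)$. This set lies in $E_k\Delta E_{k-1}$, and the second term exceeds $1$ on it. This proves \eqref{point}.

Now integrate \eqref{point} in $y$, and use Fubini's theorem and $|E_k\Delta(E_k+z)|\le2rP(E_k)$ for $|z|<2r$.
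\end{proof}

Clearly $|E_{k+1}\Delta E_k|\le|\Omega\cap\{\d_{E_k}<r\}|+\frac\tau rD_{k+1}$. Taking $r=c_0\tau/p$ and using \eqref{coer}, we find $C_1=C_1(n,\Phi,\eta)$ such that
\begin{equation}\label{step}
|E_{k+1}\Delta E_k|\le C_1\Big(\frac\tau p\,\sC_\beta(E_k)+p\,(D_k+D_{k+1})\Big),\qquad p\ge\sqrt\tau,\quad1\le k<N.
\end{equation}

\begin{remark}
Our $\d_E$ is the distance of \cite[Section 2]{K}. The introduction of \cite{K} writes $\dist(\cdot,\p E)$ instead. Theorem \ref{teo:exist} holds for that choice too, with the same proof: the tubular neighborhood grows at most by $E_k\cap\{x_n<r\}$, whose volume is at most $rP(E_k)$.
\end{remark}

\subsection{Flat flows: proof of (a) and (b)}
Let $\cE_m:=\sC_\beta(E_m)+\sum_{k=1}^mD_k$. Comparing $E_k$ with $E_{k-1}$ gives
\begin{equation}\label{energy}
\cE_k\le\cE_{k-1}+\int h_k(\chi_{E_{k-1}}-\chi_{E_k})\,dx .
\end{equation}
In particular $\cE_1\le\sC_\beta(E_0)+\|h_1\|_1$, which is bounded as $\tau\to0^+$ by (H3). Let $m\le N$.

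Under (H4$''$) we have $\|h_{k+1}-h_k\|_1\le c\tau$ for $k<N$. Summing \eqref{energy} by parts,
$$
\cE_m\le\sC_\beta(E_0)+\|h_1\|_1+\|h_m\|_1+cT\le\sC_\beta(E_0)+2\|h_1\|_1+2cT .
$$
Under (H4$'$) we use \eqref{step} with $p=1/(4cC_1)$:
$$
\cE_m\le\cE_1+c\sum_{k=1}^{m-1}|E_{k+1}\Delta E_k|\le\cE_1+4c^2C_1^2\,\tau\sum_{k=1}^{m-1}\cE_k+\frac12\cE_m .
$$
So $\cE_m\le2\cE_1\exp(8c^2C_1^2T)$ by the discrete Gronwall inequality.

In both cases $\cE_m\le M$, with $M$ independent of $\tau$ and of the flat flow. Summing \eqref{step} with $p=\sqrt{(m-j)\tau}$ now yields
\begin{equation}\label{length}
\sum_{k=j}^{m-1}|E_{k+1}\Delta E_k|\le C_0\sqrt{(m-j)\tau},\qquad1\le j<m\le N,\qquad C_0:=3C_1M .
\end{equation}

Let $\tau_i\to0^+$ and $E^i(t):=E(\tau_i,\lfloor t/\tau_i\rfloor)$. For each $t$ these sets have bounded perimeter and volume, so a subsequence converges in $L^1_{\rm loc}$ at all rational times. By \eqref{length},
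$$
\limsup_{i\to\infty}|E^i(t)\Delta E^i(s)|\le C_0|t-s|^{1/2},\qquad s,t\in(0,T].
$$
As $T$ is arbitrary, the subsequence converges at all times, with limits in $\cS$. This proves (a). By Fatou's lemma the same inequality gives \eqref{holder} for every local GMM. If $|\p E_0|=0$, then $\d_{E_0}>0$ a.e., and $\int_{E_1\Delta E_0}\d_{E_0}\le M\tau$ forces $E_1\to E_0$ in $L^1_{\rm loc}$. Then \eqref{length} with $j=1$ gives \eqref{holder} for $s=0$. \qed

\subsection{No loss of volume at infinity: proof of (c)}
Let $S_k:=E_0\cup\dots\cup E_k$. It suffices to show that $\limsup_i|S_N\setminus B_{2R}|\to0$ as $R\to\infty$. By \eqref{coer} and \eqref{length}, $|S_N|\le V$ with $V$ independent of $\tau$. Choose $B=B_\rho$ with $\rho\in(R,2R)$ such that $\cH(S_N\cap\p B)\le V/R$, avoiding the null set of radii which are exceptional for $S_0,\dots,S_N$. Put $m_k:=|S_k\setminus B|$.

Fix $k\le N$ and a function $q$ with $h_j^-\le q$ for $1\le j\le k$. Let $U_j:=(S_k\cap B)\cup S_j$. Since $g_j\ge-q$ outside $E_{j-1}$, submodularity and \eqref{min} give
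$$
\sC_\beta(U_j)-\sC_\beta(U_{j-1})\le\sC_\beta(E_j)-\sC_\beta(E_j\cap U_{j-1})\le\int_{U_j\setminus U_{j-1}}q\,dx .
$$
Summing over $j$, we get $\sC_\beta(S_k)\le\sC_\beta(S_k\cap B)+\sC_\beta(E_0\setminus B)+\int_{S_k\setminus B}q$. By \eqref{cut} and \eqref{coer},
\begin{equation}\label{tail}
\lambda m_k^{\iso}\le\epsilon_R+\int_{S_k\setminus B}q\,dx,\qquad
\epsilon_R:=P_\Phi(E_0,\{|x|>R\})+\frac{3C_\Phi V}R\xrightarrow[R\to\infty]{}0 .
\end{equation}

Under (H4$''$) let $q$ be the supremum of $|f(t,\cdot)|$ over rational $t\in[0,T+1]$. By continuity in $L^1$ it dominates $|f(t,\cdot)|$ for all $t\le T+1$. By telescoping and monotone convergence, $\|q\|_1\le\|f(0,\cdot)\|_1+c(T+1)$, which is finite by (H3). So \eqref{tail} with $k=N$ concludes.

Under (H4$'$) take $q=c$ and $\mu:=(\lambda/(2c))^n$. If $m_k\le\mu$, then \eqref{tail} gives $m_k\le(2\epsilon_R/\lambda)^{n/(n-1)}$, which is at most $\mu/2$ for large $R$. Then $m_{k+1}\le\mu/2+C_0\sqrt\tau\le\mu$ by \eqref{length}. By \eqref{first}, $m_1\le\mu$ for large $R$ and $i$. Hence $m_N\le(2\epsilon_R/\lambda)^{n/(n-1)}$ by induction.

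It remains to check \eqref{first} in the cases listed. If $f^-(t,\cdot)\le q\in L^1$ for small $t$, which we have just seen to follow from (H4$''$), use \eqref{tail} with $k=1$. If $E_0\subset B_R$, then $|E_1\setminus B_{R+1}|\le\tau D_1\le M\tau$. \qed

\subsection{Uniform boundedness: proof of (d)}
Let $\epsilon:=\eta c_\Phi/C_\Phi$ and $\psi(x):=x_n+\epsilon\max_{j<n}|x_j|$. The pyramid $\Pi_\rho:=\Omega\cap\{\psi\le\rho\}$ is cut out by the half-spaces $G=\{x\cdot z\le\rho\}$ with $z=\be_n\pm\epsilon\be_j$. If $\xi$ is a subgradient of $\Phi$ at $z$, then
$$
\xi_n\ge\Phi(z)-\epsilon C_\Phi\ge\Phi(\be_n)-2\epsilon C_\Phi\ge\|\beta\|_\infty .
$$
So Lemma \ref{lem:app}(c), with the constant field $\xi$, gives $\sC_\beta(E\cap G)\le\sC_\beta(E)$ for all $E\in\cS$. Therefore $\sC_\beta(E_k\cap\Pi_\rho)\le\sC_\beta(E_k)$, and \eqref{min} yields
\begin{equation}\label{pyr}
\int_{E_k\setminus\Pi_\rho}g_k\,dx\le0\qquad\text{for all }\rho>0 .
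\end{equation}
Choose $\rho_0,b>0$ with $E_0\subset\Pi_{\rho_0}$ and $f^-\le b\psi$ on $[0,T]\times(\Omega\setminus\Pi_{\rho_0})$, and set $\rho_k:=\rho_0(1-2b\tau)^{-k}$. Suppose that $E_{k-1}\subset\Pi_{\rho_{k-1}}$ and $(k+1)\tau\le T$. As $\psi$ is $2$-Lipschitz,
$$
g_k\ge\frac{\psi-\rho_{k-1}}{2\tau}-b\psi>0\quad\text{in }\Omega\setminus\Pi_{\rho_k},
$$
and so $E_k\subset\Pi_{\rho_k}$ by \eqref{pyr}. In the limit, $E(t)\subset\Pi_{\rho_0e^{2bT}}$ for $t<T$, and by \eqref{holder} also for $t=T$. This completes the proof of Theorem \ref{teo:exist}. \qed

\section{Consistency of GMM with the smooth flow}\label{sec:cons}

We now assume the hypotheses of Theorem \ref{teo:cons} and fix $T<T^\dag$. From Section \ref{sec:exist} we need only \eqref{min}.

Call a function $w$ on $[0,T]\times\overline\Omega$ \emph{regular} if $w,w_t,\nabla w,\nabla^2w$ are continuous, $|w|\ge1/2$ for large $|x|$, and $\nabla w\ne0$ on the compact set $Z_w:=\{w=0\}$. Let $Z_w':=Z_w\cap\{x_n=0\}$, denote by $\nabla'$ the horizontal gradient, and put
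$$
H_w:=\dv\big(\nabla\Phi(\nabla w)\big)+f,\qquad Y_w:=\nabla\Phi(\nabla w)\cdot\be_n+\beta .
$$
The smoothness we require of the flow is that $E(t)=\Omega\cap\{u(t,\cdot)<0\}$ for a regular $u$ which equals $1$ for large $|x|$. The flows of \cite{K}, parametrized in $C^{1+\alpha/2,2+\alpha}$, have this property: write $\overline{\Gamma(t)}$ locally as a graph and use a partition of unity. Then \eqref{flow} reads
\begin{equation}\label{level}
u_t=H_u|\nabla u|\ \text{ on }Z_u,\qquad Y_u=0\ \text{ on }Z_u' .
\end{equation}
Since $|\nabla\Phi(\pm\be_n)\cdot\be_n|=\Phi(\be_n)>|\beta|$, we have $\nabla'u\ne0$ on $Z'_u$. By ellipticity, $\Phi_{nn}(\nabla u)>0$ there.

\subsection{Barriers}
A regular $w$ is a \emph{barrier} for $(f,\beta)$ if
$$
\text{(B1)}\ \ w_t<H_w|\nabla w|\text{ on }Z_w,\qquad
\text{(B2)}\ \ Y_w>0\text{ on }Z_w',\qquad
\text{(B3)}\ \ w_t<H_w|\nabla'w|\text{ on }Z'_w .
$$
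We impose (B3) because near the contact line the distance to the free boundary need not be attained in the normal direction.

\begin{lemma}\label{lem:barrier}
Let $u$ be regular, satisfy \eqref{level}, and equal $1$ or $-1$ for large $|x|$. Then $u$ is a uniform limit of barriers $w$ with $w(0,\cdot)<0$ on $\{u(0,\cdot)\le0\}$.
\end{lemma}

\begin{proof}
On $Z_u$ we have $|\nabla'u|^2+x_n(\p_nu)^2>0$. Take a smooth compactly supported field $W=(W',W_n)$ close to $\nabla u$ on $Z_u$. Then $X:=(W',x_nW_n)$ satisfies $X\cdot\nabla u>0$ on $Z_u$. For constants $\Lambda,K,\epsilon>0$, to be chosen in this order, set
$$
w(t,x):=u(t,y),\qquad y:=x-\sigma X(t,x),\qquad\sigma:=\epsilon e^{Kt-\Lambda x_n}.
$$
For small $\epsilon$ the map $x\mapsto y$ sends $\Omega$ into $\Omega$ and $\p\Omega$ into $\p\Omega$. Moreover $w$ is regular, and $w(0,\cdot)$ has a negative supremum on $\{u(0,\cdot)\le0\}$, because $u$ decreases along $-X$ near $Z_u$.

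Let $(t,x)\in Z_w$. Then $(t,y)\in Z_u$, and for small $\epsilon$ the number $a:=X(t,x)\cdot\nabla u(t,y)$ is bounded below by a positive constant depending only on $u$ and $X$. With the derivatives of $u$ taken at $(t,y)$,
$$
w_t=u_t-\sigma\big(Ka+O(1)\big),\qquad
\nabla w=\nabla u+\sigma\big(\Lambda a\,\be_n+O(1)\big),\qquad
\nabla^2w=\nabla^2u+O_\Lambda(\sigma).
$$
Here the bounds $O(\cdot)$ are independent of $\Lambda,K,\epsilon$, and the bounds $O_\Lambda(\cdot)$ are independent of $K,\epsilon$. We use \eqref{level} at $(t,y)$ and the local Lipschitz continuity of $f(t,\cdot)$, $\beta$ and $\nabla^2\Phi$ to obtain
\begin{align*}
Y_w&=\sigma\big(\Lambda a\,\Phi_{nn}(\nabla u)+O(1)\big)+O_\Lambda(\sigma^2)&&\text{on }Z'_w,\\
H_w|\nabla w|-w_t&=\sigma\big(Ka+O_\Lambda(1)\big)&&\text{on }Z_w .
\end{align*}
Choosing $\Lambda$ large, then $K$ large, then $\epsilon$ small, we get (B1), (B2), and $\nabla'w\neq0$ on $Z_w'$.

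To achieve (B3), let $\tilde w:=w+L\delta^2e^{-x_n/\delta}$ with $L>0$. Then $\tilde w_t=w_t$. As $\delta\to0^+$, we have $\tilde w\to w$ and $\nabla\tilde w\to\nabla w$ uniformly, and near $Z_w$
$$
H_{\tilde w}=H_w+Le^{-x_n/\delta}\,\Phi_{nn}(\nabla\tilde w)+o(1).
$$
The middle term is nonnegative, so (B1), (B2) and the initial inequality persist for small $\delta$. On $Z'_{\tilde w}$ both $\Phi_{nn}(\nabla\tilde w)$ and $|\nabla'\tilde w|$ have, for small $\delta$, positive lower bounds independent of $L$. Hence $\tilde w$ satisfies (B3) if $L$ is large and then $\delta$ is small.
\end{proof}

\subsection{Comparison of flat flows with barriers}

\begin{lemma}\label{lem:comp}
Let $w$ be a barrier for $(\pm f,\pm\beta)$ with $\pm w>0$ for large $|x|$. If $\tau$ is small, then every flat flow with $E_0^\pm\subset\{w(0,\cdot)\le0\}$ satisfies $E_k^\pm\subset\{w(k\tau,\cdot)\le0\}$ for all $k\tau\le T$.
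\end{lemma}

\begin{proof}
We treat the upper sign. For the lower one, replace $E_k$ by $E_k^-$ and change the signs of $f$, $\beta$, $\sd$ and $g_k$; the set $A$ below is then bounded.

Let $\phi\in C_c^1(\R;[0,1])$ equal $1$ near $0$, and put
$$
\xi:=\phi(w)\nabla\Phi(\nabla w)+(1-\phi(w))\nabla\Phi(\be_n).
$$
If the support of $\phi$ is small, then $\xi$ and $\nabla\xi$ are bounded and continuous, and $\xi_n+\beta\ge0$ on $\p\Omega$ by (B2) and \eqref{beta}. Also $\xi\cdot z\le\Phi(z)$ for all $z$. Lemma \ref{lem:app}(c) with $G=\{w(k\tau,\cdot)<0\}$, together with \eqref{min}, gives
$$
\int_A\big(\dv\xi(k\tau,\cdot)+g_k\big)\,dx\le0,\qquad A:=E_k\cap\{w(k\tau,\cdot)\ge0\}.
$$
By induction it suffices to prove the following: for small $\tau$, the inclusion at step $k-1$ implies that the integrand is positive on $\Omega\cap\{w(k\tau,\cdot)\ge0\}$.

Suppose not. Then there are $\tau_i\to0^+$, times $t_i=k_i\tau_i$, sets $F_i=E(\tau_i,k_i-1)$ and points $x_i\in\Omega$ with
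$$
w(t_i-\tau_i,\cdot)\le0\text{ on }F_i,\qquad w(t_i,x_i)\ge0,\qquad
\sd_{F_i}(x_i)\le-\tau_i\big(\dv\xi(t_i,x_i)+h_{k_i}(x_i)\big).
$$
In particular $\dist(x_i,F_i)=O(\tau_i)$, so $w$ has a zero within distance $O(\tau_i)$ of $(t_i,x_i)$. Along a subsequence, $(t_i,x_i)\to(t,x)\in Z_w$.

Fix $\ell<H_w(t,x)$. Then $\sd_{F_i}(x_i)<-\ell\tau_i$ for large $i$. If $\ell\le0$, it follows that $y_i:=x_i+\ell\tau_iz_i\in F_i$ for some $|z_i|\le1$. If $\ell>0$, then $y_i\in F_i$ for every $|z_i|\le1$ such that $y_i\in\Omega$. In both cases
$$
0\le w(t_i,x_i)-w(t_i-\tau_i,y_i)=\tau_i\big(w_t(t,x)-\ell\,\nabla w(t,x)\cdot z_i+o(1)\big).
$$
For $\ell\le0$ this gives $w_t\ge\ell|\nabla w|$ at $(t,x)$. For $\ell>0$ and $x\in\Omega$ all directions $z_i$ are allowed, and we get the same inequality. For $\ell>0$ and $x\in\p\Omega$ all horizontal directions are allowed, and we get $w_t\ge\ell|\nabla'w|$. Letting $\ell\uparrow H_w(t,x)$ contradicts (B1) or (B3).
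\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:cons}]
Let $F(\cdot)$ be a local GMM from $E(0)$ and let $t\le T$. By Lemmas \ref{lem:barrier} and \ref{lem:comp}, $w(t,\cdot)\le0$ a.e.\ in $F(t)$ for barriers $w$ arbitrarily close to $u$. Hence $u(t,\cdot)\le0$ a.e.\ in $F(t)$. As $\Phi$ is even, $-u$ satisfies \eqref{level} for $(-f,-\beta)$, and the same lemmas give $u(t,\cdot)\ge0$ a.e.\ in $\Omega\setminus F(t)$. Since $\{u(t,\cdot)=0\}$ is negligible, $F(t)=E(t)$.
\end{proof}

\section{Some counterexamples}\label{sec:ex}

In this section $\Phi$ is Euclidean and $\beta=0$. Each forcing below satisfies (H1)--(H3) and (H4$'$).

\begin{example}[\textbf{$C_0$ depends on $T$}]\label{ex:T}
Let $f(t,x):=-n\min\{1,(2+nt-|x|)^+\}$, and let $R$ solve $R'=n-\frac{n-1}R$ with $R(0)=1$. Then $1\le R'\le n$, so the half-balls $E(t)=\Omega\cap B_{R(t)}$ solve \eqref{flow}. By Theorems \ref{teo:exist} and \ref{teo:cons} they form a GMM. But $|E(t+\frac12)\setminus E(t)|\to\infty$ as $t\to\infty$.
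\end{example}

\begin{example}[\textbf{There may be no GMM}]\label{ex:escape}
For $j\ge1$ let $x_j:=3j\be_n$ and $I_j:=(2^{-j},2^{1-j}]$, and put
$$
f(t,x):=-(2n+6)\sum_j\chi_{I_j}(t)\chi_{B_1(x_j)}(x).
$$
Let $E_0$ consist of finitely many tiny balls in each $B_1(x_j)$, with disjoint closures, such that $\d_{E_0}\le2^{-j}$ in $B_1(x_j)$ and $P(E_0)<\infty$.

If $g_k<-n/\rho$ in $B_\rho(x_j)$ with $\rho\le1$, then $B_\rho(x_j)\subset E_k$. This follows from \eqref{min} and Lemma \ref{lem:app}(c), with $F=E_k^-$, $G=\Omega\setminus B_\rho(x_j)$ and $\xi=(x_j-x)/\max\{\rho,|x_j-x|\}$.

For small $\tau$ some $I_j$ covers at least half of $[\tau,2\tau]$, and then $2^{-j}<2\tau$. Thus $g_1\le-(n+3)+2$ in $B_1(x_j)$, and so $B_1(x_j)\subset E_1$. Next, if $B_{\rho+3n\tau}(x_j)\subset E_{k-1}$ with $\rho\in[\frac12,1]$, then $g_k\le-3n<-n/\rho$ in $B_\rho(x_j)$. By induction, $B_{1/2}(x_j)\subset E_k$ for $\tau\le k\tau\le\frac1{6n}$. Since $j\to\infty$ as $\tau\to0^+$, no sequence of flat flows converges in $L^1(\R^n)$ at any time $t\in(0,\frac1{6n})$.
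\end{example}

\begin{example}[\textbf{Consistency fails for H\"older forcing}]\label{ex:holder}
Let $\alpha\in(0,1)$, and let $f\in C^\alpha_c(\R^n)$ equal $-\frac{n-1}{|x|}-\big||x|-1\big|^\alpha$ for $\frac12\le|x|\le2$. For half-balls with radius in this range, \eqref{flow} becomes $R'=|R-1|^\alpha$. Both $R\equiv1$ and $R=1+((1-\alpha)t)^{1/(1-\alpha)}$ give, for short times, flows of class $C^{1+\alpha/2,2+\alpha}$ from $\Omega\cap B_1$. A GMM exists by Theorem \ref{teo:exist}, and it cannot agree with both.
\end{example}

\appendix
\section{Elementary properties of the capillary functional}

The following arguments are classical; compare \cite[Chapter 19]{M} and \cite{BK}.

\begin{lemma}\label{lem:app}
Assume \eqref{beta}.
\begin{itemize}
\item[\rm(a)] The inequalities \eqref{coer} hold.
\item[\rm(b)] $\sC_\beta$ is lower semicontinuous on $\cS$ under $L^1_{\rm loc}(\R^n)$-convergence.
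\item[\rm(c)] Let $G$ have locally finite perimeter. Let $\xi$ be a bounded Lipschitz field with $\xi\cdot z\le\Phi(z)$ for all $z$, and $\xi\cdot\nu_G=\Phi(\nu_G)$ on $\Omega\cap\p^*G$. If $F\subset\Omega$, $P(F,\Omega)<\infty$ and $A:=F\setminus G\in BV(\Omega;\{0,1\})$, then
$$
P_\Phi(F,\Omega)-P_\Phi(F\cap G,\Omega)\ge\int_A\dv\xi\,dx+\int_{\p\Omega}\xi_n\chi_A\,d\cH .
$$
\end{itemize}
\end{lemma}

\begin{proof}
For $A\in BV(\Omega;\{0,1\})$ and bounded Lipschitz $\xi$, the Gauss--Green formula reads
\begin{equation}\label{GG}
\int_A\dv\xi\,dx+\int_{\p\Omega}\xi_n\chi_A\,d\cH=\int_{\Omega\cap\p^*A}\xi\cdot\nu_A\,d\cH .
\end{equation}
Take $\xi=(1-x_n/\delta)^+\zeta$, where $\zeta$ is a subgradient of $\Phi$ at $\be_n$. With $\Omega_\delta:=\{0<x_n\le\delta\}$ we get
\begin{equation}\label{trace}
\Phi(\be_n)\int_{\p\Omega}\chi_A\,d\cH\le P_\Phi(A,\Omega_\delta)+\frac{\Phi(\be_n)}\delta|A| .
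\end{equation}

(a) Let $a:=\Phi(\be_n)\int_{\p\Omega}\chi_E\,d\cH$, so that $P_\Phi(E)=P_\Phi(E,\Omega)+a$. Letting $\delta\to\infty$ in \eqref{trace} gives $a\le P_\Phi(E,\Omega)$. Hence $\sC_{\pm\beta}(E)\ge P_\Phi(E,\Omega)-(1-2\eta)a\ge\eta P_\Phi(E)$. The other two inequalities follow from \eqref{beta} and the isoperimetric inequality.

(b) First let $F_i\to F$ in $L^1$. By \eqref{trace} with $A=F_i\Delta F$,
$$
\sC_\beta(F)-\sC_\beta(F_i)\le P_\Phi(F,\Omega)+P_\Phi(F,\Omega_\delta)-P_\Phi(F_i,\{x_n>\delta\})+o(1).
$$
The upper limit of the right-hand side is at most $2P_\Phi(F,\Omega_\delta)$, which tends to $0$ with $\delta$.

Now let $F_i\to F$ in $L^1_{\rm loc}$. Pass to a subsequence which realizes $\liminf_i\sC_\beta(F_i)$ and satisfies $\cH(F_i\cap\p B_\rho)\to\cH(F\cap\p B_\rho)$ for a.e.\ $\rho$. The first case, \eqref{cut} and (a) give, for a.e.\ $\rho$,
$$
\sC_\beta(F\cap B_\rho)\le\liminf_i\sC_\beta(F_i)+2C_\Phi\cH(F\cap\p B_\rho).
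$$
As $|F|<\infty$, the last term tends to $0$ along some sequence of such radii $\rho\to\infty$. Apply the first case once more.

(c) At $\cH$-a.e.\ point of $\Omega\cap\p^*(F\cap G)$ the normal is $\nu_F$ or $\nu_G$. The quantity $\Phi(\nu)-\xi\cdot\nu$ is nonnegative, and it vanishes for $\nu=\nu_G$. So its integral over $\Omega\cap\p^*(F\cap G)$ is at most its integral over $\Omega\cap\p^*F$. Since $\chi_A=\chi_F-\chi_{F\cap G}$, the claim follows from \eqref{GG}.
\end{proof}

\end{document}
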